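# Bass's Evaluations of the Ihara–Selberg Zeta Function in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product over Lyndon words used by Foata and Zeilberger splits into an alternating product, in one way for each language closed under taking factors. By specialization we obtain Bass's vertex formula in every dimension, with no regularity hypothesis, for complexes whose links are order complexes and for systems of gated cells. The first formula contains the identities of Kang–Yu for $\mathrm{PGL}_n$ and of Kang–Wang in dimension two. The second yields an Ihara identity for the standard $L$-function of symplectic and orthogonal groups of arbitrary rank.

## 1. Introduction

Consider a finite graph with $c_0$ vertices and $c_1$ edges, and let $\eta(u)=\prod_\gamma(1-u^{|\gamma|})$, the product being over its prime reduced cycles. Bass [3] gave the two evaluations

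$$\eta(u)=\det(I-uT),\tag{1.1}$$

$$\eta(u)=(1-u^2)^{c_1-c_0}\det(I-u\mathcal K+u^2\mathcal Q).\tag{1.2}$$

Here $T$ is the non-backtracking matrix on oriented edges, $\mathcal K$ is the adjacency matrix, and $I+\mathcal Q$ is the diagonal matrix of degrees.

Foata and Zeilberger [9] derived (1.1) from an identity on words. Let $X$ be a finite ordered alphabet. A *Lyndon word* is a nonempty word strictly smaller than its other cyclic shifts. Attach a commuting variable $[l]$ of degree $|l|$ to each Lyndon word, and put $\Lambda=\prod_l(1-[l])$. If $w$ is a cyclic rearrangement of $l^r$, write $[w]=[l]^r$. Given a matrix $\mathcal B=(b(x,x'))$ of commuting variables, let $\beta$ be the continuous homomorphism defined by
$$\beta([x_1\cdots x_p])=b(x_1,x_2)b(x_2,x_3)\cdots b(x_p,x_1).$$
Their main identity is

$$\beta(\Lambda)=\det(I-\mathcal B).\tag{1.3}$$

They saw no comparable refinement of (1.2), which they proved by separate arguments. Our purpose is to give one identity, valid before any variable is specialized, that contains both evaluations and carries the second to all dimensions.

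Let $\mathcal F$ be a *factorial language*, that is, a set of words containing all the letters and all the factors of each of its words. A *$k$-track* is a sequence $(w_i)_{i\in\mathbb Z}$ of nonempty words such that, for every $i$,

$$w_{i+1}\cdots w_{i+k}\in\mathcal F,\qquad w_{i+1}\cdots w_{i+k}\,x\notin\mathcal F,\tag{1.4}$$

where $x$ is the first letter of $w_{i+k+1}$. A *$k$-cycle* $\gamma$ is a periodic $k$-track, taken up to a shift of indices. If $m$ is its least period, put $|\gamma|=m$ and $[\gamma]=[w_1\cdots w_m]$. Call a nonempty word *inner* if all its powers belong to $\mathcal F$. Define
$$\Lambda_k=\prod_{k\text{-cycles }\gamma}\bigl(1-(-1)^{(k-1)|\gamma|}[\gamma]\bigr),\qquad \Lambda_\infty=\prod_{l\text{ inner}}(1-[l]).$$

**Theorem 1.1.** *For every factorial language,*

$$\Lambda=\Lambda_\infty\prod_{k\ge1}\Lambda_k^{(-1)^{k-1}},\tag{1.5}$$

*and consequently*

$$\det(I-\mathcal B)=\beta(\Lambda_\infty)\prod_{k\ge1}\beta(\Lambda_k)^{(-1)^{k-1}}.\tag{1.6}$$

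When $\mathcal F$ has no word of length two, (1.6) reduces to (1.3). In our applications $\beta(\Lambda_k)$ becomes $\det(I+(-1)^kT_k)$, where $T_k$ is a finite matrix that moves a sequence of $k+1$ points one step forward. The Ihara–Selberg function is then

$$\eta(u)=\prod_{k\ge1}\det\bigl(I+(-1)^kT_k\bigr)^{(-1)^{k-1}}.\tag{1.7}$$

By (1.3), each determinant in (1.7) is an Euler product over prime closed paths. We shall evaluate $\eta(u)$ in three forms, whose ingredients are defined in Sections 4 to 7:

$$\eta(u)=(1-u^n)^{-\chi}\det\Delta(u),\tag{1.8}$$

$$\eta(u)=\det M\,\prod_{C}(\det H_C)^{m_C},\tag{1.9}$$

$$\eta(u)=\frac{\prod_{j=1}^nh_j(u)^{m_jc_j}}{L(\kappa u)\,\prod_{i=0}^{n-1}\bigl((1-q^iu)(1+sq^iu)\bigr)^{c_0}}.\tag{1.10}$$

Formula (1.8) concerns cyclically ordered complexes whose links are order complexes of arbitrary finite posets. Formula (1.9) concerns systems of gated cells, such as nonpositively curved cube complexes. In both, the main determinant is indexed by vertices, and both reduce to (1.2) for graphs. Formula (1.10) concerns finite quotients of regular buildings of types $\tilde B_n,\tilde C_n,\tilde D_n$. In it $L$ is the standard $L$-function, and the remaining factors depend only on local parameters and numbers of cells.

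Theorem 1.1 is proved in Section 2 and put in matrix form in Section 3. Formulas (1.8) and (1.9) are derived in Sections 4 and 5. Sections 6 and 7 establish (1.10).

For graphs, weighted forms of (1.2) are known; see [11], and [23] for matrix weights on hypergraphs. In higher dimension, Kang and Li [12] treated $\mathrm{PGL}_3$, and Fang, Li and Wang [8] treated $\mathrm{PGSp}_4\simeq\mathrm{SO}_5$. The closest results are two recent ones. Kang and Yu [15] proved (1.8) for quotients of the building of $\mathrm{PGL}_n$. Kang and Wang [13] proved it for two-dimensional complexes whose links satisfy a hexagon condition. Both proofs are cohomological. The shape of (1.7) and the description of $\Delta(u)$ by Möbius functions are found in those papers. Here the building, the hexagon condition and the restriction on dimension are all removed. We know of no earlier identity of the form (1.10) for these groups in arbitrary rank. We do not obtain an $L$-function identity for the exceptional groups, or for representations other than the standard one.

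Several tools are borrowed. The cancellation in Section 2 resembles Manning's signed count of periodic points [19], and circle maps like ours are studied in [2]. The partial categories of Section 3 are the germs of Garside theory [7]. The link condition of Section 4 is Haettel's [10], without the lattice requirement. The matrices $H_C$ are those of Leinster's theory of magnitude [16]. The cells of Section 6 are studied in [6].

## 2. The greedy map

Taking logarithms gives
$$-\log\Lambda=\sum_{p\ge1}\frac1p\sum_{|w|=p}[w].\tag{2.1}$$
The same formula holds for $\Lambda_\infty$, with the sum restricted to inner words. Likewise
$$-\log\Lambda_k=\sum_{m\ge1}\frac{(-1)^{(k-1)m}}m\sum[w_1\cdots w_m],\tag{2.2}$$
where the second sum is over the $k$-tracks admitting $m$ as a period.

Fix a word $w$ of length $p\ge1$. Repeat it along the real line, with one letter between any two consecutive integers and with one copy starting at $0$. Let $w(i,j)$ be the factor lying between $i$ and $j$, and define the *greedy map*
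$$f(i)=\sup\{j: w(i,j)\in\mathcal F\}.$$
If $w$ is inner, $f$ is infinite everywhere. Otherwise $f$ is finite and nondecreasing, with $f(i)>i$ and $f(i+p)=f(i)+p$. It then induces a map $\bar f$ of $\mathbb Z/p\mathbb Z$ into itself.

A *cutting* of $w$ is a nonempty set of integers $Y=\{\cdots<y_0<y_1<\cdots\}$ such that $Y+p=Y$ and, for some $k\geq 1$, $f(y_i)=y_{i+k}$ for all $i$. The last condition says exactly that the words $w_i=w(y_{i-1},y_i)$ satisfy (1.4). Let $m$ be the number of residues of $Y$ modulo $p$.

The tracks of period $m$ with $|w_1\cdots w_m|=p$ correspond bijectively to the pairs $(w,Y)$ with $m$ residues and $0\in Y$. Translating a pair does not change $[w]$, $k$ or $m$. Among the translates by $0,1,\ldots,p-1$, exactly $m$ contain $0$. Hence (2.2) gives
$$-\log\prod_k\Lambda_k^{(-1)^{k-1}}=\sum_{p\ge1}\frac1p\sum_{|w|=p}[w]\sum_Y(-1)^{(k-1)(m-1)}.\tag{2.3}$$
Each word has finitely many cuttings, so the product converges. An inner word has none. In view of (2.1), Theorem 1.1 follows from the next statement.

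(2.4) *If $w$ is not inner, the sum over $Y$ in (2.3) equals $1$.*

*Proof.* Since $f$ is nondecreasing, a nonempty $p$-periodic set $Y$ is a cutting if and only if $f$ maps it bijectively onto itself. This means that its residues form a union of cycles of $\bar f$.

On those $m$ residues $\bar f$ acts as a rotation by $k$ steps, which has $\gcd(k,m)$ cycles. That number is even precisely when $k$ and $m$ are both even. So the sign of $Y$ is $(-1)^{r-1}$, where $r$ is the number of cycles of $\bar f$ contained in $Y$. If $\bar f$ has $N$ cycles in all, then $N\ge1$, and the sum is $\sum_{r\ge1}(-1)^{r-1}\binom Nr=1$. ∎

For example, let $\mathcal F$ consist of the words with distinct letters, and let $w=121323$. The values of $f$ at $0,1,\ldots,5$ are $2,4,5,5,7,8$. The cycles of $\bar f$ are $\{2,5\}$ and $\{1,4\}$. The three cuttings are
$$132\,|\,312,\qquad 213\,|\,231,\qquad 2\,|\,13\,|\,2\,|\,31,$$
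with $k=1,1,2$ and signs $+,+,-$.

## 3. Partial categories and their Möbius functions

A *partial category* consists of vertices, arrows between them, and a partially defined product. The product $ab$ can exist only if $a$ ends where $b$ starts, and it then goes from the origin of $a$ to the end of $b$. We require that:

(i) each vertex $x$ carry a neutral arrow $1_x$, called trivial;

(ii) if one of $(ab)c$ and $a(bc)$ is defined, both be defined and equal;

(iii) $ab$ be trivial only when $a$ and $b$ are.

Take a finite partial category. Let $\zeta$ be any function on its arrows, equal to $1$ on trivial arrows and with values in $u\mathbb Q[[u]]$ on the others. Let $\mu$ be its inverse for the convolution $(f*g)(c)=\sum_{ab=c}f(a)g(b)$. Put
$$M(x,y)=\sum_{a:\,x\to y}\mu(a),\qquad \tau(a,b)=\sum_{\substack{zz'=b\\ az\text{ defined}}}\mu(z)\zeta(z').\tag{3.1}$$

A *$k$-window* is a sequence $(a_1,\ldots,a_k)$ of nontrivial arrows whose product is defined. Let $T_k$ be the matrix on $k$-windows whose entry from $(a_1,\ldots,a_k)$ to $(a_2,\ldots,a_{k+1})$ is $\tau(a_1\cdots a_k,a_{k+1})$. All its other entries are zero. Finally, put
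$$\log\eta_\infty=-\sum_{p\ge1}\frac1p\sum\prod_{i=1}^p\bigl(-\mu(a_i)\bigr),\tag{3.2}$$
where the second sum is over the words $a_1\cdots a_p$ of nontrivial arrows all of whose powers have a product.

**Proposition 3.1.** *With $\eta$ defined by (1.7), we have $\det M=\eta_\infty\,\eta$.*

*Proof.* Let $X$ be the set of nontrivial arrows, and let $\mathcal F$ be the set of words having a product, together with the empty word. This language is factorial by (ii). Put $b(a,a')=-\mu(a')$ if $a$ ends where $a'$ starts, and $b(a,a')=0$ otherwise.

We have $\mathcal B=PQ$, where $P(a,x)$ is $1$ if $a$ ends at $x$, where $Q(x,a')$ is $-\mu(a')$ if $a'$ starts at $x$, and where all other entries vanish. Therefore $\det(I-\mathcal B)=\det(I-QP)=\det M$. Also $\beta(\Lambda_\infty)=\eta_\infty$.

Give each word the weight $\prod(-\mu(a_i))$. Expanding $\mu^{-1}$ as a geometric series shows that $\zeta(b)$ is the total weight of the words with product $b$.

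Now apply $\beta$ to (2.2), and group the tracks of period $m$ according to the products $a_i$ of their words $w_i$. Only those in which each $a_i$ ends where $a_{i+1}$ starts can contribute. Once the $a_i$ are fixed, the words $w_1,\ldots,w_m$ are chosen independently. The word $w_i$ must have product $a_i$, and its first letter $z$ must be such that $az$ is undefined, where $a=a_{i-k}\cdots a_{i-1}$. The total weight of these words is
$$-\sum_{\substack{zz'=a_i\\ az\text{ undefined}}}\mu(z)\zeta(z')=\tau(a,a_i),$$
because $(\mu*\zeta)(a_i)=0$. Thus the second sum in (2.2) becomes $\operatorname{tr}T_k^m$, and $\beta(\Lambda_k)=\det(I+(-1)^kT_k)$. The result follows from (1.6). ∎

Below, a group $\Gamma$ will act on an infinite partial category, freely on vertices and with finitely many orbits of arrows. A path of orbits lifts uniquely once its origin is chosen, so the orbits form a finite partial category, and we apply Proposition 3.1 to it. The determinant of a $\Gamma$-invariant matrix will always mean its determinant on $\Gamma$-invariant functions.

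## 4. Complexes with ordered links

Let $\mathcal X$ be a simplicial complex. Let $\Gamma$ act on it, freely on simplices and with finitely many orbits, and let $\chi$ be the Euler characteristic of the quotient.

Fix $n\ge2$. Suppose that each oriented edge has an invariant length $|xy|\in\{1,\ldots,n-1\}$, with $|xy|+|yx|=n$, and with $|xy|+|yz|\equiv|xz|\pmod n$ on triangles. The vertices of each simplex then occupy distinct positions on the circle $\mathbb Z/n\mathbb Z$. A *pointed $k$-simplex* $(x_0,\ldots,x_k)$ is a list of the vertices of a $k$-simplex in circular order.

For neighbors $y,z$ of $x$, write $y<z$ if $(x,y,z)$ is a pointed triangle. Our only hypothesis is the following.

(4.1) *For each vertex $x$, the relation $<$ is a partial order whose chains are the simplices of the link of $x$.*

Let $P_x$ be this poset with $\hat0$ and $\hat1$ adjoined, and let $\mu_x(p)$ be its Möbius function from $\hat0$ to $p$. Define
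$$\Delta(x,x)=1+\mu_x(\hat1)u^n,\qquad \Delta(x,y)=\mu_x(y)u^{|xy|}$$
for neighbors $y$ of $x$, the other entries being zero.

Let $T_k$ be the matrix on pointed $k$-simplices whose entry from $(x_0,\ldots,x_k)$ to $(x_1,\ldots,x_{k+1})$ is
$$u^{|x_kx_{k+1}|}\sum_{z\le x_0,\ z\le x_{k+1}}\mu_{x_k}(z),\tag{4.2}$$
the sum being taken in $P_{x_k}$. If $P_{x_k}$ is a lattice, this sum is $1$ when $x_0\wedge x_{k+1}=\hat0$, and $0$ otherwise.

**Theorem 4.1.** *Under (4.1) we have $\eta(u)=(1-u^n)^{-\chi}\det\Delta(u)$.*

*Proof.* Take as arrows the pairs $(x,p)$ with $p\in P_x$. Here $(x,\hat0)=1_x$, the pair $(x,y)$ is an oriented edge, and $(x,\hat1)$ is a loop of length $n$. The products of nontrivial arrows are
$$(x,y)(y,z)=(x,z)\ \text{ for a pointed triangle }(x,y,z),\qquad (x,y)(y,x)=(x,\hat1).$$

A triple product of nontrivial arrows can involve only three edges $(x_0,x_1)$, $(x_1,x_2)$, $(x_2,x_3)$. With either bracketing, it is defined exactly when $(x_0,x_1,x_2,x_3)$ is a pointed simplex, or $x_3=x_0$ and $(x_0,x_1,x_2)$ is one. This follows from (4.1), applied at $x_0$ for one bracketing and at $x_1$ for the other. So we have a partial category.

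Put $\zeta(a)=u^{|a|}$. The left factors of $(x,p)$ are the $(x,p')$ with $p'\le p$, and each has a unique cofactor. Hence $\mu(a)=\mu_x(p)u^{|a|}$ for $a=(x,p)$, and $M=\Delta$. No product has length greater than $n$, so $\eta_\infty=1$.

There are two kinds of $k$-windows. Those whose product is an edge are the pointed $k$-simplices. Since $(x_0,x_k)(x_k,z)$ is defined exactly when $z\le x_0$ in $P_{x_k}$, the entries between such windows are given by (4.2). Those whose product is a loop correspond to the pointed $(k-1)$-simplices.

To pass from the first kind to the second, the new arrow must be $(x_k,p)$ with $p>x_0$. The entry is then a multiple of $\sum_{z\le x_0}\mu_{x_k}(z)=0$. So the matrix is block triangular.

The second diagonal block sends $(a_1,\ldots,a_k)$ to $(a_2,\ldots,a_k,a_1)$ with weight $u^{|a_1|}$. As the action is free, each orbit of $(k-1)$-simplices gives one cycle of length $k$ and weight $u^n$. That cycle contributes the factor $1-(-1)^{(k-1)k}u^n=1-u^n$ to the determinant. The alternating product of these factors is $(1-u^n)^\chi$, and Proposition 3.1 gives the result. ∎

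For $n=2$, take $\mathcal X$ to be the universal cover of a graph. Then $\mu_x(y)=-1$ and $\mu_x(\hat1)=\deg x-1$, and we recover (1.2).

For $n=3$, hypothesis (4.1) is automatic. So the identity of [13] extends to every properly three-colored complex.

In the building of $\mathrm{PGL}_n$, the poset $P_x$ is a lattice of subspaces, and $\mu_x=(-1)^jq^{j(j-1)/2}$ in dimension $j$. Comparing dimensions shows that a nonzero entry (4.2) forces $|x_kx_{k+1}|\le|x_0x_1|$. Along a closed path equality must hold throughout, so consecutive simplices are opposite across their common face. This is the successor relation of [15], and Theorem 4.1 becomes the main theorem of that paper.

## 5. Gated cells

Let $V$ be a set with an integer-valued metric $d$. A subset $C$ is *gated* if each $y\in V$ has a *gate* $g\in C$, satisfying $d(x,y)=d(x,g)+d(g,y)$ for all $x\in C$. The gate is unique. A gated set contains every point lying between two of its points, since such a point must equal its own gate.

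A *cell system* is a family of nonempty finite gated sets, containing the singletons and closed under nonempty intersections. We assume that a group $\Gamma$ of isometries permutes the cells freely, with finitely many orbits. Each point then lies in finitely many cells.

Points or cells are *compatible* if they lie in a common cell. The smallest such cell is denoted by angle brackets. Define integers $m_C$ by requiring $\sum_{C\supseteq E}m_C=1$ for each cell $E$, and put
$$H_C=\bigl(u^{d(x,y)}\bigr)_{x,y\in C},\qquad M(x,y)=\sum_{C\ni x,y}m_C\,H_C^{-1}(x,y).$$

For compatible $x,y$, define integers $e_{xy}(E)$, for the cells $E\ni x$, by requiring that for each cell $C\ni x$
$$\sum_{x\in E\subseteq C}e_{xy}(E)=\begin{cases}1&\text{if $x$ is the gate of $y$ in $C$,}\\0&\text{otherwise.}\end{cases}\tag{5.1}$$
The gate of $y$ in $C$ lies between $x$ and $y$. It is therefore also the gate of $y$ in $C\cap\langle x,y\rangle$. By induction on $E$, it follows that $e_{xy}(E)=0$ unless $E\subseteq\langle x,y\rangle$.

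Index $T_k$ by the compatible sequences $(x_0,\ldots,x_k)$ with $x_{i-1}\ne x_i$ for each $i$. Its entry from $(x_0,\ldots,x_k)$ to $(x_1,\ldots,x_{k+1})$ is
$$u^{d(x_k,x_{k+1})}\sum_Ee_{x_kx_{k+1}}(E),\tag{5.2}$$
summed over the cells $E\ni x_k$ that are compatible with $\langle x_0,\ldots,x_k\rangle$.

**Theorem 5.1.** *For every cell system we have $\eta(u)=\det M\prod_C(\det H_C)^{m_C}$, where $C$ runs over the cells modulo $\Gamma$.*

*Proof.* Take as arrows the triples $(x,y,E)$ with $x,y\in E$. When $E$ and $E'$ are compatible, put
$$(x,y,E)(y,z,E')=(x,z,\langle E,E'\rangle).$$
This is a partial category, with $1_x=(x,x,\{x\})$. Let $\zeta(x,y,E)$ be $u^{d(x,y)}$ if $E=\langle x,y\rangle$, and $0$ otherwise.

For a fixed cell $C$, summing over $E\subseteq C$ turns convolution into multiplication of matrices indexed by $C$. It sends $\zeta$ to $H_C$, so
$$\sum_{E\subseteq C}\mu(x,y,E)=H_C^{-1}(x,y).\tag{5.3}$$
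Multiplying by $m_C$ and summing over $C$ shows that $M$ is the matrix of (3.1).

Next we compute $\tau$. If $g$ is the gate of $y$ in $C$, the column $(u^{d(x',y)})_{x'\in C}$ is $u^{d(g,y)}$ times column $g$ of $H_C$. Hence
$$\sum_{x'\in C}H_C^{-1}(x,x')\,u^{d(x',y)}=\begin{cases}u^{d(x,y)}&\text{if }g=x,\\0&\text{otherwise.}\end{cases}\tag{5.4}$$
Comparing (5.1), (5.3) and (5.4), we get $\sum_{x'}\mu(x,x',E)u^{d(x',y)}=u^{d(x,y)}e_{xy}(E)$.

Let $a=(x_0,x,U)$, and let $D$ be a cell containing $x$ and $y$. By (3.1),
$$\sum_{W\subseteq D}\tau\bigl(a,(x,y,W)\bigr)=u^{d(x,y)}\sum_{E}e_{xy}(E),$$
where $E$ runs over the cells with $x\in E\subseteq D$ that are compatible with $U$. Only cells $E\subseteq\langle x,y\rangle$ contribute, so the right side does not depend on $D$. Thus $\tau(a,(x,y,W))$ vanishes unless $W=\langle x,y\rangle$. Only the arrows $(x,y,\langle x,y\rangle)$ can therefore occur in closed paths, and their entries are given by (5.2).

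It remains to evaluate $\eta_\infty$. Lift a word occurring in (3.2) to a path from $x$ to $\sigma x$, with $\sigma\in\Gamma$. Let $E_r$ be the cell of the product of its $r$-th power. Then $x\in E_r\subseteq E_{r+1}$ and $\sigma E_r\subseteq E_{r+1}$. The $E_r$ are eventually constant, so $\sigma$ fixes a cell and is the identity.

The words of (3.2) are therefore the orbits of closed words lying in a cell. Count each of them with multiplicity $m_C$ for every cell $C$ containing it; the total multiplicity is $1$. By (5.3), the closed words of length $p$ in $C$ have total weight $\operatorname{tr}(I-H_C^{-1})^p$. Hence $\eta_\infty=\prod_C(\det H_C)^{-m_C}$, and Proposition 3.1 applies. ∎

Call the system *flag* if any three pairwise compatible cells through a point are compatible. In that case (5.2) simplifies.

(5.5) *In a flag system, there is a largest cell $W'$ with $x_k\in W'\subseteq\langle x_k,x_{k+1}\rangle$ that is compatible with $\langle x_0,\ldots,x_k\rangle$. The sum in (5.2) is $1$ if $x_k$ is the gate of $x_{k+1}$ in $W'$, and $0$ otherwise. Moreover, $T_k$ may be restricted to the geodesic sequences, those for which $d(x_0,x_k)=\sum_i d(x_{i-1},x_i)$. In particular (1.7) is a finite product.*

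*Proof.* By the flag condition, the cells in question are closed under joins. So $W'$ exists, and the value of the sum is given by (5.1).

Put $U=\langle x_0,\ldots,x_k\rangle$. The cell $W'$ contains $U\cap\langle x_k,x_{k+1}\rangle$. So if the entry is nonzero, $x_k$ is also the gate of $x_{k+1}$ in $U$. Then $d(x_j,x_{k+1})=d(x_j,x_k)+d(x_k,x_{k+1})$ for $0\le j\le k$. By induction, every sequence on a closed path is geodesic. ∎

The matrix $M$ often has a global meaning. Put $H=(u^{d(x,y)})_{x,y\in V}$.

(5.6) *Suppose that for all $x\ne y$ there is a cell $W\supsetneq\{x\}$ such that $x$ is the gate of $y$ in a cell $C\ni x$ exactly when $C\cap W=\{x\}$. Then $MH=I$.*

*Proof.* By (5.4), $(MH)(x,x)=\sum_{C\ni x}m_C=1$. Let $\nu$ be the Möbius function, from $\{x\}$, of the poset of cells through $x$. For $y\neq x$, (5.4) gives
$$(MH)(x,y)=u^{d(x,y)}\sum_{C\ni x}m_C\sum_{x\in E\subseteq C\cap W}\nu(E)=u^{d(x,y)}\sum_{x\in E\subseteq W}\nu(E)=0.\qquad∎$$

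The cubes of a CAT(0) cube complex form a flag system; for a tree we obtain (1.2) once more. The spherical residues of a locally finite building of any Coxeter type form a cell system on its chambers, in general not flag. For affine types, a related factorization at the level of chambers is given in [14].

## 6. Buildings of classical type

We use the standard facts on buildings and polar spaces found in [1] and [22]. Let $\mathcal X$ be a regular locally finite building of type $\tilde C_n$, with $n\ge2$, not necessarily thick. An apartment is $\mathbb R^n$, with the walls
$$\xi_i\in\tfrac12+\mathbb Z,\qquad \xi_i\pm\xi_j\in\mathbb Z,\qquad \xi_i\in\mathbb Z.$$
A panel on such a wall lies in $s+1$, $q+1$ or $t+1$ chambers, respectively. The vertices of type $j$ are the centers of the $j$-dimensional faces of the tiling by unit cubes. Buildings of types $\tilde B_n$ and $\tilde D_n$ are included by adding the missing walls, with $s=1$ and $s=t=1$ respectively.

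Let $\Gamma$ preserve types and act freely on vertices, with $c_j<\infty$ orbits of type $j$. Let $V$ be the set of vertices of type $0$, and let $d$ be the $\ell^1$ distance in any common apartment. Retracting onto an apartment shows that $d(x,y)$ is the least number of panels of the first kind crossed by a gallery from $x$ to $y$. So $d$ is a metric.

For a vertex $v$ of type $j$, let $C(v)$ be the set of points of $V$ equal or adjacent to $v$. We call it a cell of rank $j$. In an apartment through $v$, it consists of the corners of the cube with center $v$.

The link of $x\in V$ is the flag complex of a polar space $P_x$. The neighbors of $x$ of type $j$ are its singular subspaces of rank $j$, and $x$ itself is the zero subspace. For $y\in V$, the segment from $x$ to $y$ starts in some simplex; let $w(x,y)\in P_x$ be the vertex of highest type of that simplex. Every apartment through $x$ and $y$ contains $w(x,y)$. In coordinates with $x=0$ and $y=\lambda$, it is $\frac12\operatorname{sgn}\lambda$.

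(6.1) *Let $v\in P_x$ and $y\in V$. Then:*

(a) *$C(v)$ is gated;*

(b) *$x$ is the gate of $y$ in $C(v)$ if and only if $v\cap w(x,y)=0$;*

(c) *$y\in C(v)$ if and only if $w(x,y)\subseteq v$ and $w(x,y)$ has rank $d(x,y)$.*

*Proof.* Choose a chamber $K\ni y$. Let $K'$ be its projection on $v$, and let $g$ be the vertex of type $0$ of $K'$. Every apartment through $K$ and $v$ contains $K'$, and no wall through $v$ separates $K$ from $K'$. So in such an apartment $g$ is the corner of the cube nearest to $y$. Any given point of $C(v)$ lies in such an apartment, and (a) follows from the form of the $\ell^1$ distance.

Now take such an apartment through $x$, with $x=0$, $y=\lambda$ and $v=\frac12\varepsilon$, where $\varepsilon\in\{0,\pm1\}^n$. The subspaces of $P_x$ in this apartment are sets of signed coordinates, with the usual inclusions and intersections. The nearest corner is $x$ exactly when no $\lambda_i\varepsilon_i$ is positive. The point $y$ is a corner exactly when each $\lambda_i$ is $0$ or $\varepsilon_i$. This proves (b) and (c). ∎

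By (c), $C(v)\cap C(v')=C(v\cap v')$ for $v,v'\in P_x$. Also $v=w(x,y)$ when $y$ is the corner opposite to $x$. So $v\mapsto C(v)$ identifies $P_x$ with the poset of cells through $x$, and the $C(v)$ form a cell system. It is flag, because pairwise orthogonal singular subspaces span a singular subspace. By (b) and (5.6), $M=H^{-1}$.

Statement (5.5) now describes $T_k$ completely. For $1\le k\le n$, it is indexed by the geodesic sequences $(x_0,\ldots,x_k)$ lying in a cell. Its entry from $(x_0,\ldots,x_k)$ to $(x_1,\ldots,x_{k+1})$ is $u^{d(x_k,x_{k+1})}$ if
$$w(x_k,x_{k+1})\cap w(x_k,x_0)^\perp=0,\tag{6.2}$$
and is zero otherwise.

The closed paths are straight. Put $U=w(x_k,x_0)$, $U'=w(x_k,x_1)$ and $W=w(x_k,x_{k+1})$, and take an apartment of $P_{x_k}$ containing all three. Since $W\subseteq U'^\perp$, condition (6.2) says that each signed coordinate of $W$ is opposite to one that lies in $U$ but not in $U'$. Hence $d(x_k,x_{k+1})\le d(x_0,x_1)$. Along a closed path equality holds throughout, so consecutive cells are opposite across their common face.

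The local factors are explicit. The cells containing a cell of rank $j$ form a polar space of rank $n-j$. By Möbius inversion, $m_C$ is minus the reduced Euler characteristic of its flag complex. The Solomon–Tits theorem then gives
$$m_C=m_j:=(-t)^{n-j}q^{(n-j)(n-j-1)}.$$
A cell of rank $j$ is a dual polar graph, which is distance-regular with parameters determined by $j,q,s$ (see [5], §9.4). So $h_j(u):=\det H_C$ depends only on these three numbers. Theorem 5.1 becomes
$$\eta(u)=\det M\,\prod_{j=1}^nh_j(u)^{m_jc_j}.\tag{6.3}$$

## 7. The standard $L$-function

Let $\mathfrak W$ be the group of signed permutations of $n$ coordinates. For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_n\ge0)$, let $A_\lambda(x,y)$ be $1$ if $y-x\in\mathfrak W\lambda$ in a common apartment, and $0$ otherwise. Put $\rho_i=q^{n-i}\sqrt{st}$ and $\kappa=\rho_1$.

We quote two classical results. The first is Macdonald's formula for spherical functions ([17]; see [20] for buildings). It depends only on the affine Hecke algebra with parameters $s,q,t$.

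(7.1) *The $A_\lambda$ span a commutative algebra. There is an isomorphism $A\mapsto\hat A$ from it onto the $\mathfrak W$-invariant Laurent polynomials in $z_1,\ldots,z_n$, such that*
$$\hat A_\lambda=\frac{\rho^\lambda}{N_\lambda}\sum_{\sigma\in\mathfrak W}\sigma\bigl(z^\lambda\mathbf c(z)\bigr).$$
*Here $\mathbf c$ is a fixed rational function, and $N_\lambda>0$ depends only on the stabilizer of $\lambda$. The exponents of $\hat A_\lambda$ lie in the convex hull of $\mathfrak W\lambda$, and $\hat A_\lambda(\rho)$ is the row sum of $A_\lambda$.*

The second is the Poincaré series of $\tilde C_n$ with unequal parameters [18], divided by that of $C_n$, with $s$ replaced by $su$:
$$\sum_{y\in V}u^{d(x,y)}=\prod_{i=0}^{n-1}\frac{1+sq^iu}{1-stq^{n-1+i}u}.\tag{7.2}$$

Define the operator $\Phi(u)$ and the function $L(u)$ by
$$\hat\Phi(u)=\prod_{i=1}^n(1-z_iu)(1-z_i^{-1}u),\qquad L(u)=\frac1{\det\Phi(u)}.$$
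The next evaluation is known for classical groups [4], [21]. We give a proof that covers all parameters at once.

**Proposition 7.1.** *We have $M=\Phi(\kappa u)\big/\prod_{i=0}^{n-1}(1-q^iu)(1+sq^iu)$.*

*Proof.* Put $\omega_j=(1^j,0^{n-j})$. As the inverse of $H=\sum_\lambda u^{|\lambda|}A_\lambda$, the matrix $M$ is a power series with coefficients in the algebra of (7.1). By its definition, it is supported on compatible pairs and its entries are rational in $u$. So it is a combination of $A_{\omega_0},\ldots,A_{\omega_n}$ over $\mathbb C(u)$. Thus $\hat M$ belongs to the unique factorization domain $\mathbb C(u)[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and its exponents in $z_1$ lie in $\{-1,0,1\}$.

Write $\lambda=\sum_j k_j\omega_j$. Its stabilizer depends only on which $k_j$ vanish. Summing geometric series in (7.1), we find that $\hat H$ is a rational function with denominator $D(z)\,\Phi_1\cdots\Phi_n$. Here $D$ does not involve $u$, and
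$$\Phi_j=\prod_{\nu\in\mathfrak W\omega_j}\bigl(1-\rho^{\omega_j}u^jz^\nu\bigr).$$
Since $\hat M\hat H=1$, the Laurent polynomial $\hat M$ divides that denominator. No irreducible factor of $D$ divides $\hat M$, because $\hat M$ has constant term $1$ as a series in $u$.

The binomials above are irreducible and pairwise non-associate, and $\mathfrak W$ permutes those of each $\Phi_j$ transitively. Being invariant, $\hat M$ is therefore a product of some of the $\Phi_j$, times an element of $\mathbb C(u)$.

The extreme exponents of $z_1$ in $\Phi_j$ differ by $2^j\binom{n-1}{j-1}$, which exceeds $2$ for $j\ge2$. So only $\Phi_1=\hat\Phi(\kappa u)$ can occur. It does occur, because the coefficient of $u$ in $\hat M$ is $-\hat A_{\omega_1}$, which is not constant.

To find the remaining factor, put $z=\rho$. Then $\hat H$ becomes (7.2), and $\Phi_1$ becomes $\prod_{i=0}^{n-1}(1-q^iu)(1-stq^{n-1+i}u)$. ∎

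Substituting in (6.3) gives the last of our formulas.

**Theorem 7.2.** *For $\mathcal X$ and $\Gamma$ as in Section 6, with $T_k$ given by (6.2), we have*
$$\prod_{k=1}^n\det\bigl(I+(-1)^kT_k\bigr)^{(-1)^{k-1}}=\frac{\prod_{j=1}^nh_j(u)^{m_jc_j}}{L(\kappa u)\prod_{i=0}^{n-1}\bigl((1-q^iu)(1+sq^iu)\bigr)^{c_0}}.$$

Let $G$ be a split symplectic or special orthogonal group over a non-Archimedean local field with residue field of order $q$. Let $\Gamma$ be a discrete, cocompact, torsion-free subgroup. Then $V$ is the quotient of $G$ by a hyperspecial subgroup, and the $z_i$ are the Satake parameters. The theorem applies with the following data.

| $G$ | $(s,t)$ | $\kappa$ | standard $L$-function of the unramified part of $L^2(\Gamma\backslash G)$ |
|---|---|---|---|
| $\mathrm{Sp}_{2n}$ | $(q,q)$ | $q^n$ | $(1-u)^{-c_0}L(u)$ |
| $\mathrm{SO}_{2n+1}$ | $(1,q)$ | $q^{n-1/2}$ | $L(u)$ |
| $\mathrm{SO}_{2n}$ | $(1,1)$ | $q^{n-1}$ | $L(u)$ |

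As an example, take $\mathrm{SO}_5$. The cells of ranks $1$ and $2$ are edges and complete bipartite graphs $K_{q+1,q+1}$. Hence
$$h_1=1-u^2,\qquad h_2=(1-u^2)^{2q+1}(1-q^2u^2),\qquad m_1=-q,\qquad m_2=1.$$
The Euler characteristic of the quotient is $\chi=c_0+qc_1-(2q+1)c_2$. Theorem 7.2 reads
$$\frac{\det(I-T_1)}{\det(I+T_2)}=\frac{(1-u^2)^{-\chi}\,(1-q^2u^2)^{c_2-c_0}}{L(q^{3/2}u)}.$$
The two elementary factors are those that Fang, Li and Wang [8] found by representation theory.
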